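\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title[A simple Banach algebra without quasinilpotents]{A simple amenable Banach algebra without quasinilpotent elements or zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Math. Subj. Class.} 46H20, 46H25, 46K05, 46L05, 47B47.}

\begin{abstract}
By a theorem of Kaplansky, every noncommutative $C^*$-algebra contains a nonzero element of square zero. We show that this fails for Banach algebras that share much of the structure of $C^*$-algebras. We construct an infinite-dimensional unital Banach $*$-algebra which is simple, hermitian, and amenable with constant $1$, and which has no zero divisors and no nonzero quasinilpotent elements. It is dense and inverse-closed in a simple $C^*$-algebra, yet every continuous homomorphism into it from a $C^*$-algebra or a group algebra takes only scalar values.
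\end{abstract}

\maketitle

\section{Introduction}

All algebras are complex. For an element $a$ of a Banach algebra $A$ we write $r(a)$ for its spectral radius. The set $Q_A=\{a\in A\,|\,r(a)=0\}$ of quasinilpotent elements contains the nilpotent elements and the radical $\rad(A)$. A Banach $*$-algebra is called hermitian if its self-adjoint elements have real spectrum.

In the classical Banach algebras, noncommutativity produces nilpotent elements. Kaplansky proved this for $C^*$-algebras (see \cite[2.12.21]{Dix}), and Behncke obtained related results for group algebras and for certain $*$-algebras with a rich functional calculus \cite{Be1,Be2}. Alaminos, Bre\v sar, Extremera, \v Spenko and Villena \cite{ABESV} introduced the property $\beta$, which asks that square zero elements survive in sufficiently many irreducible representations of dimension at least two. They verified it for all algebras with the property $\mathbb B$ of \cite{ABEV}, and showed that in its presence a derivation $d$ with $d(Q_A)\subseteq Q_A$ maps into $\rad(A)$. In the opposite direction, Hirschfeld and Rolewicz \cite{HR} found noncommutative Banach algebras without zero divisors, and Duncan and Tullo \cite{DT} found one with $Q_A=\{0\}$. Further algebras with $Q_A=\{0\}$ appear in \cite{DP,Po}. The last three examples consist of power series in noncommuting variables, so they have characters and a great many ideals.

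\emph{Does any of the standard structural conditions force a noncommutative Banach algebra to contain a nonzero quasinilpotent element?} There are three obvious candidates. Simplicity excludes algebras of power series, and a simple Banach algebra with a nontrivial idempotent has the property $\beta$ \cite{ABESV}. Amenability is modelled on group algebras. Being hermitian is the spectral substitute for the $C^*$-identity. Our main result, Theorem \ref{MT}, shows that the three conditions together are not enough: there is an infinite-dimensional unital Banach $*$-algebra $A$ which is simple, amenable and hermitian, satisfies $Q_A=\{0\}$, and has no zero divisors. We know of no earlier noncommutative Banach algebra with $Q_A=\{0\}$ having even one of these three properties, and of no earlier simple unital Banach algebra without zero divisors other than $\C$.

The proof has three parts. In Section \ref{stages} we show that certain analytic matrix functions are either zero or invertible somewhere. This is an analytic relative of Amitsur's theorem that generic matrices generate a domain \cite{Am}, and it rests on the coprime dimension drops of Jiang and Su \cite{JS}. We then pass to a limit. Simplicity is obtained by adding a small proportion of point evaluations, as in \cite{Go,JS}, and the norm is defined by very rapid approximation, in the manner of Bernstein's quasi-analytic classes. Amenability needs a separate idea, since the elements forming an approximate diagonal cannot be small perturbations of earlier ones. We choose them at random, in such a way that they can be averaged out of any element of the unit ball.

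\section{Stages}\label{stages}

We give $M_n$ the operator norm and the normalized trace $\tr$. The direct sum of $m$ copies of a matrix, or of a representation, $x$ is denoted by $x^{(m)}$, and $M_p^{(m)}=\{x^{(m)}\,|\,x\in M_p\}$. If $p$ and $q$ divide $n$, put
\[
I(p,n,q)=\bigl\{f\in C([0,1],M_n)\,\big|\,f(0)\in M_p^{(n/p)},\ f(1)\in M_q^{(n/q)}\bigr\}.
\]

Let $F$ be the free unital $*$-algebra on variables $z_1,\dots,z_d$, that is, the free algebra on the $z_i$ and $z_i^*$. A {\em point of size $n$} is a unital homomorphism $\xi\colon F\to M_n$. We identify it with $(\xi(z_i),\xi(z_i^*))_i\in M_n^{2d}$. A point is {\em real} if it is a $*$-homomorphism. The real points of size $n$ form a real linear subspace of $M_n^{2d}$.

If $T$ is a self-adjoint subset of a free $*$-algebra containing a positive multiple of each variable, we set
\[
|f|_T=\inf\Bigl\{\sum|c_w|\ \Big|\ f=\sum c_ww\Bigr\},
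\]
where the sums are finite and $w$ runs over products of elements of $T$, the empty product being $1$. This is a submultiplicative seminorm with $|f^*|_T=|f|_T$. A unital homomorphism into a $C^*$-algebra that sends $T$ into the closed unit ball is contractive for it.

\begin{definition}
A {\em stage} $(F,\pi,T)$ consists of
\begin{enumerate}
\item[(a)] a free unital $*$-algebra $F$ on finitely many variables;
\item[(b)] a unital $*$-homomorphism $\pi\colon F\to I(p,n,q)$, where $p$ and $q$ are coprime divisors of $n$;
\item[(c)] a finite self-adjoint set $T\subseteq F$, containing a positive multiple of each variable, such that $\|\pi(f)\|<1$ for $f\in T$.
\end{enumerate}
\end{definition}

With a stage we associate the open set
\[
D=\{\xi\text{ of size }n\,|\,\|\xi(f)\|<1\text{ for all }f\in T\}\subseteq M_n^{2d}
\]
and the path $\gamma$ of real points of $D$ given by $\gamma(t)(f)=\pi(f)(t)$. We denote by $\Omega$ the component of the set of real points of $D$ that contains this path. It is open in the space of real points and path connected. Both $D$ and $\Omega$ are invariant under unitary conjugation. A matrix function $g$ on a set of points is {\em equivariant} if $g(u\xi u^*)=ug(\xi)u^*$ for all unitaries $u$. For the function theory of such maps see, e.g., \cite{GMS,KVV}.

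\begin{example}\label{first}
Let $F$ have one variable $z$, let $p=n=q=1$, $\pi(z)(t)=t$, and $T=\{z/2,z^*/2\}$. This will be our initial stage.
\end{example}

\begin{example}\label{tight}
Let $(F,\pi,T)$ be a stage and suppose that $\|\pi(f)\|<c$. Adjoining $f/c$ and $f^*/c$ to $T$ gives a stage with the same path, in which $|f|_T\le c$. Thus, by enlarging $T$, we can make $|f|_T$ as close as we like to $\|\pi(f)\|$ for finitely many given $f$.
\end{example}

\begin{lemma}\label{rank}
Consider a stage, and let $g\colon D\to M_n$ be holomorphic and equivariant. If $g$ does not vanish identically on $\Omega$, then $g(x)$ is invertible for some $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\rho\ge1$ be the largest rank of $g$ on $\Omega$. The exterior power $\wedge^\rho g$ is a nonzero real analytic function on $\Omega$ whose values have rank at most one. As $\Omega$ is connected, its Taylor series at $\gamma(0)$ is nonzero. Let $P$ be the first nonzero homogeneous term. It is a matrix over the ring $R$ of complex polynomials on the space of real points. Its $2\times2$ minors vanish, because they are homogeneous terms of the minors of $\wedge^\rho g$. Hence the columns of $P$ span a line $\ell$ over the field of fractions of $R$. Since $R$ is factorial, $\ell$ contains a nonzero vector $v$ whose entries lie in $R$ and have no nonconstant common factor, and $v$ is unique up to a nonzero constant.

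Let $K\cong U(n/p)$ be the unitary group of the commutant of $M_p^{(n/p)}$. It fixes $\gamma(0)$, so
\[
P(uxu^*)=(\wedge^\rho u)P(x)(\wedge^\rho u)^{-1}\qquad(u\in K).
\]
The group $K$ acts on vectors of rational functions by $(u\cdot w)(x)=(\wedge^\rho u)w(u^*xu)$. This action preserves $\ell$, and it preserves the set of polynomial vectors whose entries have no nonconstant common factor. Therefore $u\cdot v=\chi(u)v$ for a homomorphism $\chi\colon K\to\C\setminus\{0\}$. For a scalar $\zeta$ of modulus one we have $\chi(\zeta1)=\zeta^\rho$. If $\zeta=e^{2\pi ip/n}$, then $\zeta1$ is a commutator in $U(n/p)$, namely of the cyclic shift and the diagonal matrix of powers of $\zeta$. So $\zeta^\rho=1$, that is, $n/p$ divides $\rho$.

The same argument at $\gamma(1)$ shows that $n/q$ divides $\rho$. The least common multiple of $n/p$ and $n/q$ is $n$, and hence $\rho=n$.
\end{proof}

\begin{corollary}\label{test}
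For every stage and every $\varepsilon>0$ there are a finite set $S\subseteq\Omega$ and $c>0$ with the following property. If $g\colon D\to M_n$ is holomorphic and equivariant, $\|g\|_\infty\le1$, and $\max_t\|g(\gamma(t))\|\ge\varepsilon$, then
\[
|\tr(g(x)^k)|>c\quad\text{for some $x\in S$ and some $1\le k\le n$.}
\]
\end{corollary}

\begin{proof}
By Montel's theorem these functions form a compact set for locally uniform convergence. By Lemma \ref{rank} each of them has a value on $\Omega$ that is not nilpotent. So this compact set is covered by the open sets $\{g\,|\,|\tr(g(x)^k)|>c\}$ with $x\in\Omega$, $1\le k\le n$ and $c>0$. Take a finite subcover.
\end{proof}

\section{Tools}

This section contains two lemmas that will yield amenability and one that will yield the norm. Recall Johnson's theorem \cite{Jo}: a unital Banach algebra $A$ is amenable if and only if there is a bounded net $(\mathbf u_\alpha)$ in the projective tensor product $A\widehat\otimes A$ such that $a\mathbf u_\alpha-\mathbf u_\alpha a\to0$ for all $a\in A$ and the images of the $\mathbf u_\alpha$ under multiplication tend to $1$. If the net can be taken in the unit ball, $A$ is amenable {\em with constant $1$}.

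Let $G=U(n)$, with the operator norm distance. Let $E$ be a finite-dimensional normed space and let $\lambda>1$. We call $\varphi\colon G^N\to E$ {\em $\lambda$-elementary} if there are integers $\alpha_1,\dots,\alpha_N\ge0$ such that $\|\varphi\|_\infty\le\lambda^{-(\alpha_1+\dots+\alpha_N)}$ and $\varphi$ is $\alpha_i$-Lipschitz in the $i$th coordinate for each $i$. A finite convex combination of such functions is called {\em $\lambda$-tame}. A measure on $G^N$ is {\em central} if it is invariant under simultaneous conjugation.

\begin{lemma}\label{sample}
Let $n$, $E$, $\lambda$ and $\eta>0$ be given. One can find a constant $C$, and assign to every $N$ and every $\lambda$-tame $\Phi\colon G^N\to E$ a central probability measure $\nu_\Phi$ on $G^N$, so that the following holds. Let $V^1,\dots,V^K$ be independent Haar distributed elements of $G^N$. Then, outside an event of probability at most $CN^Ce^{-K/C}$, for every $\lambda$-tame $\Phi$ there is $k\le K$ with
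\[
\Bigl\|\Phi(V^k)-\int\Phi\,d\nu_\Phi\Bigr\|<\eta .
\]
\end{lemma}

\begin{proof}
For each $\Phi$ fix a representation $\Phi=\sum c_w\varphi_w$ as a convex combination of elementary functions. Take an integer $L\ge1$ with $\lambda^{-L}<\eta/4$. Replacing by $0$ those $\varphi_w$ for which $\sum\alpha_i>L$ changes $\Phi$ by less than $\eta/4$. We may also replace the norm of $E$ by a smaller Euclidean norm. After decreasing $\eta$, we may therefore assume that $E$ is Euclidean and that each $\varphi_w$ is bounded by $1$, is $L$-Lipschitz in each coordinate, and depends only on a set $J_w$ of at most $L$ coordinates.

Choose $\kappa>0$ with $4\kappa L+4\kappa^2L^3<\eta^2/4$. Choose a continuous class function $\psi\ge0$ on $G$ with integral $1$, supported within distance $\kappa$ of the identity. Given $\Phi$, put
\[
\mu_i=\sum_{w:\,i\in J_w}c_w,\qquad H=\{i\,|\,\mu_i>\kappa\},\qquad\Psi(V)=\prod_{i\in H}\psi(V_i).
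\]
Then $\mu_i\le1$, $\sum\mu_i\le L$ and $|H|\le L/\kappa$. Let $\nu_\Phi$ be the measure with density $\Psi$ with respect to Haar measure. It is a central product measure, and a bar will denote the mean with respect to it.

Changing the $i$th coordinate within the support of $\nu_\Phi$ changes $\Phi$ by at most $b_i$, where $b_i=2\mu_i$ for $i\notin H$ and $b_i=2\kappa L\mu_i$ for $i\in H$. Revealing the coordinates one at a time writes $\Phi-\overline\Phi$ as a sum of orthogonal martingale differences bounded by the $b_i$. Hence
\begin{equation}\label{var}
\int\|\Phi-\overline\Phi\|^2\,d\nu_\Phi\le\sum b_i^2\le4\kappa L+4\kappa^2L^3<\eta^2/4 .
\end{equation}

Consider the functions
\begin{equation}\label{fam}
\Psi\quad\text{and}\quad\Psi\cdot\operatorname{Re}\langle\varphi_w-\overline{\varphi_w},\varphi_{w'}-\overline{\varphi_{w'}}\rangle
\end{equation}
arising from all $\Phi$. Each depends on at most $L'=2L+\lceil L/\kappa\rceil$ coordinates. As functions of those coordinates they are bounded and equicontinuous, uniformly in $\Phi$ and $N$. Let $\varepsilon=\min\{\eta^2/4,1/2\}$. By the Arzel\`a--Ascoli theorem they have an $\varepsilon/3$-net of cardinality at most $C_1N^{L'}$ in the supremum norm, with $C_1$ independent of $N$. Apply Hoeffding's inequality to each member of the net. Outside an event of probability at most $CN^Ce^{-K/C}$, the average over $V^1,\dots,V^K$ of every function in \eqref{fam} is then within $\varepsilon$ of its Haar integral. Summing with the weights $c_wc_{w'}$ and using \eqref{var}, we get
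\[
\frac1K\sum_k\Psi(V^k)\ge\frac12,\qquad\frac1K\sum_k\Psi(V^k)\|\Phi(V^k)-\overline\Phi\|^2<\frac{\eta^2}2 .
\]
Thus $\|\Phi(V^k)-\overline\Phi\|<\eta$ for some $k$.
\end{proof}

\begin{lemma}\label{diag}
Let $I=I(p,n,q)$, let $E$, $\lambda$, $\eta$ and $\nu_\Phi$ be as in Lemma \ref{sample}, and let finitely many nondegenerate intervals in $(0,1)$ be given. For every sufficiently large integer $M$ one can choose contractions $u_1,\dots,u_N\in I$, where $N=M^7$, so that the following hold.
\begin{enumerate}
\item[(a)] For every $\lambda$-tame $\Phi\colon G^N\to E$, each of the given intervals contains a point $k/M$, $k\in\mathbb N$, such that $V=(u_i(k/M))_i$ lies in $G^N$ and $\|\Phi(V)-\int\Phi\,d\nu_\Phi\|<\eta$.
\item[(b)] For every $f\in I$, the element $\frac1N\sum u_ifu_i^*$ tends in $I$ to the function $t\mapsto\tr(f(t))1$ as $M\to\infty$.
\item[(c)] For every $f\in I$, the projective norm of
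\[
\frac1N\sum_i\bigl(fu_i\otimes u_i^*-u_i\otimes u_i^*f\bigr)
\]
in $I_f\otimes I_f$ tends to $0$ as $M\to\infty$. Here $I_f$ is the normed $*$-subalgebra of $I$ generated algebraically by $f,u_1,\dots,u_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta=1,\dots,M$, the points
\[
\frac1M\Bigl(k-1+\frac\theta{M+1}\Bigr),\qquad k=1,\dots,M,
\]
cut $[0,1]$ into intervals $J_{\theta,0},\dots,J_{\theta,M}$ of length at most $1/M$, with $k/M\in J_{\theta,k}$. All these cut points are distinct, and none is a multiple of $1/M$. So there are continuous functions $h_\theta\colon[0,1]\to[0,1]$ such that $h_\theta$ vanishes at the cut points belonging to $\theta$, $h_\theta(k/M)=1$ for all $k$, and for each $t$ at most one $\theta$ has $h_\theta(t)\ne1$. Let $h_{\theta,k}$ be the continuous function equal to $h_\theta$ on $J_{\theta,k}$ and to $0$ elsewhere.

Put $C_0=M_p^{(n/p)}$, $C_M=M_q^{(n/q)}$, and $C_k=M_n$ for $0<k<M$. The functions $h_{\theta,k}c$ with $c\in C_k$ span a finite-dimensional self-adjoint subspace $\Lambda$ of $I$. Choose $\theta(1),\dots,\theta(N)$ so that each value occurs $M^6$ times. Let the $V_{i,k}$ be independent, with $V_{i,k}$ Haar distributed in the unitary group of $C_k$, and put
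\[
u_i=\sum_{k=0}^Mh_{\theta(i),k}V_{i,k}\in\Lambda,\qquad\mathbf u=\frac1N\sum_iu_i\otimes u_i^* .
\]
The $u_i$ are contractions. We make three observations.

First, the number of points $k/M$ in each given interval grows linearly in $M$, and at these points the tuples $(u_i(k/M))_i=(V_{i,k})_i$ are independent and Haar distributed in $G^N$. By Lemma \ref{sample}, (a) holds with probability tending to $1$.

Secondly, for large $M$ the $u_i$ almost surely span $\Lambda$. Indeed, the unitary group of $\bigoplus_kC_k$ is a connected real analytic manifold spanning this algebra, so it meets every proper linear subspace in a null set. If $M^6\ge(M+1)n^2$, then for each $\theta$ the $M^6$ vectors $(V_{i,k})_k$ with $\theta(i)=\theta$ almost surely span $\bigoplus_kC_k$.

Thirdly,
\[
\mathbf u-\E\mathbf u=\frac1M\sum_\theta\sum_{k,k'}(h_{\theta,k}\otimes h_{\theta,k'})Y_{\theta,k,k'},
\]
where $Y_{\theta,k,k'}$ is the average of $M^6$ independent centred elements of $C_k\widehat\otimes C_{k'}$ of norm at most $2$. These spaces have dimension at most $n^4$, so $\E\|Y_{\theta,k,k'}\|\le C'M^{-3}$ with $C'$ depending only on $n$. With probability at least $1/2$, the norm of $\mathbf u-\E\mathbf u$ in $\Lambda\widehat\otimes\Lambda$ is therefore at most $2C'(M+1)^2M^{-3}$, which tends to $0$.

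For large $M$ we choose an outcome with all three properties. Then $\Lambda\subseteq I_f$, and it suffices to prove the analogues of (b) and (c) for $\E\mathbf u$.

Let $\omega$ be the modulus of continuity of $f$ at $1/M$. Note that $f(k/M)\in C_k$, and that a Haar unitary $V$ of $C_k$ satisfies
\[
\E V=0,\qquad\E(VcV^*)=\tr(c)1,\qquad\E(cV\otimes V^*)=\E(V\otimes V^*c)\qquad(c\in C_k).
\]
By the second identity, $\E(u_ifu_i^*)(t)$ is within $2\omega$ of $h_{\theta(i)}(t)^2\tr(f(t))1$. Its average over $i$ is thus within $2\omega+\|f\|/M$ of $\tr(f(t))1$, which gives (b). Next, put
\[
u_i'=\sum_kh_{\theta(i),k}f(k/M)V_{i,k},\qquad u_i''=\sum_kh_{\theta(i),k}V_{i,k}^*f(k/M).
\]
These elements lie in $\Lambda$, and $\|fu_i-u_i'\|\le\omega$, $\|u_i^*f-u_i''\|\le\omega$. Independence and the first and third identities give $\E(u_i'\otimes u_i^*)=\E(u_i\otimes u_i'')$. Hence $f\,\E\mathbf u-(\E\mathbf u)f$ has projective norm at most $2\omega$ over the space $\Lambda+f\Lambda+\Lambda f\subseteq I_f$. This gives (c).
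\end{proof}

Now let $F$ be a unital $*$-algebra with submultiplicative seminorms $\|\cdot\|_0\ge\|\cdot\|_1\ge\cdots$ such that $\|1\|_j=1$ and $\|f^*\|_j=\|f\|_j$. Assume that their limit $\|\cdot\|_B$ is a $C^*$-seminorm. Let $H_j$ and $B$ be the corresponding Hausdorff completions. For $j\le l$ there are natural contractive $*$-homomorphisms $H_j\to H_l\to B$, which we omit from the notation. Given numbers $1=\delta_0\ge\delta_1\ge\cdots>0$, let $A$ be the set of those $a\in B$ for which
\begin{equation}\label{norm}
\|a\|_A=\inf\Bigl\{\sum_{l\ge0}\delta_l^{-1}\|a_l\|_l\ \Big|\ a_l\in H_l,\ a=\sum_{l\ge0}a_l\text{ in }B\Bigr\}
\end{equation}
is finite.

\begin{lemma}\label{sum}
$A$ is a unital Banach $*$-algebra in which the image of $F$ is dense. An element of $A$ that is invertible in $B$ is invertible in $A$. In particular $A$ is hermitian, and if $B$ is simple, so is $A$.
\end{lemma}

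\begin{proof}
Take the $\ell^1$-sum of the $H_l$ with weights $\delta_l^{-1}$, and multiply elements of $H_j$ and $H_l$ in $H_{\max\{j,l\}}$. This is a unital Banach $*$-algebra. Summation is a contractive $*$-homomorphism from it into $B$, and $A$ is the image with the quotient norm. This proves the first assertion.

Let $a=\sum a_l$ with $\sum\delta_l^{-1}\|a_l\|_l<\infty$, and put $s_l=a_0+\dots+a_l\in H_l$. For fixed $j$ we have $\|s_j\|_l\to\|s_j\|_B$ as $l\to\infty$, because $F$ is dense in $H_j$. Since $\|s_l\|_l\le\|s_j\|_l+\sum_{i>j}\|a_i\|_i$, it follows that $\limsup\|s_l\|_l\le\|a\|_B$. Given $\rho>\|a\|_B$, choose $j$ with $\|s_l\|_l\le\rho$ for all $l\ge j$. From $a^k=s_j^k+\sum_{l>j}(s_l^k-s_{l-1}^k)$ we get
\[
\|a^k\|_A\le\delta_j^{-1}\rho^k+k\rho^{k-1}\sum_{l>j}\delta_l^{-1}\|a_l\|_l .
\]
So the spectral radius of $a$ in $A$ is at most $\|a\|_B$.

If $a$ is invertible in $B$, choose $b\in A$ with $\|1-ab\|_B<1$ and $\|1-ba\|_B<1$. Then $ab$ and $ba$ are invertible in $A$, and so is $a$. Finally, if $B$ is simple, a nonzero ideal of $A$ is dense in $B$ and hence contains an invertible element.
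\end{proof}

\section{The construction}\label{constr}

We shall build free $*$-algebras $F_0\subseteq F_1\subseteq\cdots$, where $F_j$ has new variables $z_{j,1},\dots,z_{j,N_j}$, said to be of {\em level $j$}. Put
\[
\lambda_j=1+\frac1{j+1},\qquad\mathbf z_j=\frac1{N_j}\sum_iz_{j,i}\otimes z_{j,i}^* .
\]
Fix an enumeration of $\mathbb Q+i\mathbb Q$. Let $P_j$ be the finite set of polynomials in $F_j$ of degree at most $j$ whose nonzero coefficients are among the first $j$ terms of this enumeration. In particular $0\in P_j$. If $\xi$ is a point of $F_j$ and $V$ is an $N_{j+1}$-tuple of matrices of the same size, then $(\xi,V)$ denotes the extension of $\xi$ to $F_{j+1}$ with $z_{j+1,i}\mapsto V_i$ and $z_{j+1,i}^*\mapsto V_i^*$.

\begin{proposition}\label{ind}
There are stages $(F_j,\pi_j,T_j)$, with associated $n_j$, $D_j$, $\gamma_j$, $\Omega_j$, nonempty finite sets $S_j\subseteq\Omega_j$, and positive numbers $c_j,\delta_j$ with the following properties. The stage with $j=0$ is that of Example \ref{first}, $S_0$ contains $\gamma_0(0)$ and $\gamma_0(1)$, $\delta_0=1$, and for all $j\ge0$:
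\begin{enumerate}
\item[(i)] $T_j\subseteq T_{j+1}$, $z_{j,i}/\lambda_j\in T_j$ for all $i$, and $|f|_{T_j}\le\|\pi_j(f)\|+\frac1{j+1}$ for $f\in P_j$.
\item[(ii)] $S_j$ and $c_j$ satisfy the conclusion of Corollary \ref{test} with $\varepsilon=\frac1{j+1}$, and $\delta_{j+1}=\min\{\delta_j/2,\,c_j/(8n_j)\}$.
\item[(iii)] With respect to $|\cdot|_{T_{j+1}}$, the element $1-N_{j+1}^{-1}\sum_iz_{j+1,i}z_{j+1,i}^*$ has seminorm at most $\delta_{j+1}^2$, and $f\mathbf z_{j+1}-\mathbf z_{j+1}f$ has projective seminorm at most $\delta_{j+1}^3$ for $f\in P_j$.
\item[(iv)] If $\sigma$ is a unital $*$-homomorphism from $F_{j+1}$ to a nonzero $C^*$-algebra that is contractive for $|\cdot|_{T_{j+1}}$, then $\|\sigma(f)\|\ge\frac12\|\pi_j(f)\|$ for $f\in P_j$.
\item[(v)] There are an integer $m_j\ge1$ and a real point $Z_j$ of $F_j$, of size $n_{j+1}-m_jn_j\le\delta_{j+1}n_{j+1}$ and with $\|Z_j(f)\|<1$ for $f\in T_j$, such that the following holds. For every $\lambda_{j+1}$-tame function
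\[
\Phi\colon U(n_{j+1})^{N_{j+1}}\to\ell^\infty(S_j,M_{n_{j+1}})
\]
there is a central probability measure $\nu$ such that, for every $x\in S_j$, some $V\in U(n_{j+1})^{N_{j+1}}$ satisfies
\[
(x^{(m_j)}\oplus Z_j,V)\in S_{j+1}\quad\text{and}\quad\Bigl\|\Phi(V)-\int\Phi\,d\nu\Bigr\|<\delta_{j+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Corollary \ref{test} provides $S_0$ and $c_0$, and we may enlarge $S_0$. Suppose that the $j$th stage, $S_j$ and $c_j$ have been chosen. This determines $\delta=\delta_{j+1}$. We write $p,n,q,\gamma,\Omega$ for the data of the $j$th stage.

{\bf Step 1}. We define the new path on the old variables. For each $f\in P_j$ choose a point of the path $\gamma$ at which $f$ has norm $\|\pi_j(f)\|$, and let $Z=Z_j$ be the direct sum of these $e=|P_j|$ points. Put
\[
p'=p+en,\qquad q'=q+p'n .
\]
Since $q$ divides $n$, we have $\gcd(p',q')=\gcd(p',q)=\gcd(p,q)=1$. Let $n'=n_{j+1}$ be a multiple of $np'q'$ with $en\le\delta n'$, and put $m=m_j=n'/n-e\ge1$. Let $\Sigma$ be the set of all unitary conjugates of the points
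\[
y_1\oplus\dots\oplus y_m\oplus Z\qquad(y_1,\dots,y_m\in\Omega).
\]
It is path connected, and every element of $T_j$ has norm less than $1$ at each of its points.

Write $\gamma(0)=x_0^{(n/p)}$ and $\gamma(1)=x_1^{(n/q)}$. The real points
\[
x_0'=x_0\oplus Z,\qquad x_1'=x_1\oplus Z\oplus\gamma(1)^{(p'-e)}
\]
have sizes $p'$ and $q'$. The numbers $n'/p'$ and $n'/q'$ are multiples of $n$. So, after permuting summands, $(x_0')^{(n'/p')}$ and $(x_1')^{(n'/q')}$ are each a direct sum of $Z$ and points of $\Omega$, and they belong to $\Sigma$. Join them by a path in $\Sigma$ which, for each $x\in S_j$, is constantly equal to $x^{(m)}\oplus Z$ on some nondegenerate interval $\Delta_x\subseteq(0,1)$. This path defines a unital $*$-homomorphism $\pi'\colon F_j\to I(p',n',q')$ with $\|\pi'(f)\|<1$ for $f\in T_j$.

{\bf Step 2}. Apply Lemma \ref{diag} to $I(p',n',q')$ and the intervals $\Delta_x$, with $E=\ell^\infty(S_j,M_{n'})$, $\lambda=\lambda_{j+1}$ and $\eta=\delta$. The integer $M$ will be taken large enough for finitely many requirements below. Let $N_{j+1}=N=M^7$, and extend $\pi'$ to $\pi_{j+1}$ by $z_{j+1,i}\mapsto u_i$. We begin with the set consisting of $T_j$, the $z_{j+1,i}/\lambda_{j+1}$ and their adjoints, and obtain $T_{j+1}$ by enlarging it as in Example \ref{tight}.

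Let $f\in P_j$. By Lemma \ref{diag}(c), for large $M$ there is a finite decomposition
\[
f\mathbf z_{j+1}-\mathbf z_{j+1}f=\sum a_k\otimes b_k,\qquad\sum\|\pi_{j+1}(a_k)\|\,\|\pi_{j+1}(b_k)\|<\delta^3,
\]
with $a_k,b_k\in F_{j+1}$. Here we lift a decomposition of the image, and use that the kernel of $\pi_{j+1}\otimes\pi_{j+1}$ is spanned by elementary tensors with one factor in $\ker\pi_{j+1}$. By Lemma \ref{diag}(b) we also have $\|1-\frac1N\sum u_iu_i^*\|<\delta^2$ for large $M$. Enlarging $T_{j+1}$ now gives (iii).

For (iv), fix $k$ with $4^k\ge8n'$. Let $f\in P_j$ with $\pi_j(f)\ne0$, and rescale $f$ so that $\|\pi_j(f)\|=1$. Put
\[
h=\frac1N\sum_iz_{j+1,i}(f^*f)^kz_{j+1,i}^* .
\]
Every point of $\Sigma$ contains $Z$ as a summand, so the normalized trace of $(f^*f)^k$ there is at least $1/n'$. By Lemma \ref{diag}(b), $\pi_{j+1}(h)\ge\frac3{4n'}$ for large $M$. Take a number $C\ge\|\pi_{j+1}(h)\|$ and enlarge $T_{j+1}$ so that $|C-h|_{T_{j+1}}\le C-\frac1{2n'}$. For $\sigma$ as in (iv) we obtain
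\[
\frac1{2n'}\le\|\sigma(h)\|\le\lambda_{j+1}^2\|\sigma(f)\|^{2k}\le4\|\sigma(f)\|^{2k},
\]
whence $\|\sigma(f)\|\ge1/2$. We now fix $M$. A last enlargement of $T_{j+1}$ gives the inequality in (i) for $P_{j+1}$. Enlargements do not spoil (iii) or (iv).

{\bf Step 3}. The new stage is now complete. Choose $S_{j+1}$ and $c_{j+1}$ by Corollary \ref{test}, and add to $S_{j+1}$ the points $\gamma_{j+1}(k/M)$, $0\le k\le M$. Then (v) follows from Lemma \ref{diag}(a).
\end{proof}

From now on $F=\bigcup F_j$. On $F$ we define $\|\cdot\|_j=|\cdot|_{T_j^+}$, where
\[
T_j^+=T_j\cup\{z_{l,i}/\lambda_l^2,\ z_{l,i}^*/\lambda_l^2\,|\,l>j,\ 1\le i\le N_l\}.
\]
By (i) these seminorms decrease with $j$, and $\|f\|_j\le|f|_{T_j}$ for $f\in F_j$. We extend homomorphisms from $F_j$ to $F$ by sending the variables of higher level, and their adjoints, to $0$. Then $\pi_j$ and the points of $S_j$ are contractive for $\|\cdot\|_j$. The set $\bigcup P_j$ is dense in $F$ for $\|\cdot\|_0$, so (i) shows that
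\begin{equation}\label{lim}
\|f\|_B:=\lim_j\|f\|_j=\lim_j\|\pi_j(f)\|\qquad(f\in F).
\end{equation}
This is a $C^*$-seminorm with $\|1\|_B=1$. We let $B$ be the resulting $C^*$-algebra, and $A\subseteq B$ the Banach $*$-algebra defined by \eqref{norm} with the numbers $\delta_j$ of Proposition \ref{ind}.

An element of the unit ball of $\|\cdot\|_j$ may involve variables of arbitrarily high level. The next lemma replaces it by an analytic function on the $j$th stage.

\begin{lemma}\label{desc}
Let $j\ge0$, $f\in F_j$, and $s\in F$ with $\|s\|_j<1$. For every sufficiently large $J$ there is a holomorphic equivariant function $g\colon D_j\to M_{n_j}$ such that
\begin{enumerate}
\item[(a)] $\|g(\xi)\|\le1$ and $\|g(\xi)-\xi(f)\|\le\|s-f\|_j$ for all $\xi\in D_j$;
\item[(b)] for every $x\in S_j$ there is $y\in S_J$ with
\[
|\tr(y(s)^k)-\tr(g(x)^k)|\le2(k+2)\delta_{j+1}\qquad(k\ge1).
\]
\end{enumerate}
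\end{lemma}

\begin{proof}
For a variable $z$ of level $e$ write $\lambda_z=\lambda_e$. For $l\ge j$ let $X_l$ be the set of points $\xi$ of $F_l$ of size $n_l$ such that every element of $T_j$ has norm less than $1$ at $\xi$, and
\[
\xi(z^*)=\xi(z)^*,\qquad\|\xi(z)\|\le\lambda_z
\]
for all variables $z$ with level in $(j,l]$. Thus $X_l$ is the product of an open set of points of $F_j$ and finitely many closed balls. We have $X_j=D_j$ and $S_l\subseteq X_l$, and every point of $X_l$ is contractive for $\|\cdot\|_j$. If $\xi\in X_l$ and $V\in U(n_{l+1})^{N_{l+1}}$, then $(\xi^{(m_l)}\oplus Z_l,V)\in X_{l+1}$, by (i) and (v).

Call a function $\varphi\colon X_l\to M_{n_l}$ {\em basic} if it is continuous, equivariant, holomorphic in the first factor, and there are integers $\alpha_z\ge0$, indexed by the variables with level in $(j,l]$, such that
\[
\|\varphi\|_\infty\le\prod_z\lambda_z^{-\alpha_z}\quad\text{and}\quad\varphi\text{ is $\alpha_z$-Lipschitz in }\xi(z).
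\]
If $w$ is a product of elements of $T_j^+\cap F_l$ and $|c|\le1$, then $\xi\mapsto c\,\xi(w)$ is basic: let $\alpha_z$ count the factors $z/\lambda_z^2$ and $z^*/\lambda_z^2$.

Let $\nu$ be a central probability measure on $U(n_{l+1})^{N_{l+1}}$, and let $\varphi$ be a bounded continuous equivariant function on $X_{l+1}$. For $\xi\in X_l$, the matrix $\int\varphi(\xi^{(m_l)}\oplus Z_l,V)\,d\nu(V)$ commutes with $u\oplus1$ whenever $u$ is a unitary in the commutant of $M_{n_l}^{(m_l)}$. It therefore has the form
\begin{equation}\label{block}
\int\varphi(\xi^{(m_l)}\oplus Z_l,V)\,d\nu(V)=(R_\nu\varphi)(\xi)^{(m_l)}\oplus b(\xi),
\end{equation}
where $b(\xi)$ has the size of $Z_l$. The map $R_\nu$ so defined is linear and does not increase the supremum norm. Conjugating by $u^{(m_l)}\oplus1$ with $u\in U(n_l)$ shows that $R_\nu\varphi$ is equivariant. Continuity, holomorphy and the Lipschitz bounds pass through the integral, so $R_\nu$ takes basic functions to basic functions. It takes the function $\xi\mapsto\xi(f)$ on $X_{l+1}$ to the same function on $X_l$.

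Since $\|s\|_j<1$, for every large $J$ the function $g_J(\xi)=\xi(s)$ on $X_J$ is a convex combination of basic functions. We define $g_l$ for $l=J-1,\dots,j$, keeping this property. Given $g_{l+1}$, the function
\[
\Phi(V)=\bigl(g_{l+1}(x^{(m_l)}\oplus Z_l,V)\bigr)_{x\in S_l}
\]
is $\lambda_{l+1}$-tame. Take the measure $\nu$ supplied by (v), and put $g_l=R_\nu g_{l+1}$. Let $g=g_j$. The inequalities in (a) hold for $g_J$ on $X_J$ and are preserved at each step, so (a) holds.

Let $x\in S_l$. By (v) and \eqref{block} there is $y\in S_{l+1}$ such that $g_{l+1}(y)$ is within $\delta_{l+1}$ of $g_l(x)^{(m_l)}\oplus b(x)$. Both matrices are contractions, and $b(x)$ has size at most $\delta_{l+1}n_{l+1}$. Hence
\[
|\tr(g_{l+1}(y)^k)-\tr(g_l(x)^k)|\le(k+2)\delta_{l+1}\qquad(k\ge1).
\]
Applying this successively for $l=j,\dots,J-1$ and using $\sum_{l\ge j}\delta_{l+1}\le2\delta_{j+1}$, we get (b).
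\end{proof}

\section{Main theorem}

It remains to verify that the algebra just constructed has the announced properties.

\begin{theorem}\label{MT}
There exists an infinite-dimensional separable unital Banach $*$-algebra $A$ such that
\begin{enumerate}
\item $A$ is simple;
\item $A$ is hermitian, and is a dense inverse-closed $*$-subalgebra of a simple unital $C^*$-algebra $B$;
\item $A$ is amenable with constant $1$;
\item $Q_A=\{0\}$; in fact, for every nonzero $a\in A$ there are a tracial state $\tau$ of $B$ and $k\ge1$ with $\tau(a^k)\ne0$;
\item $A$ has no zero divisors.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ and $B$ be as in Section \ref{constr}. The labels (i)--(v) refer to Proposition \ref{ind}. We have $\|f\|_A\le\delta_j^{-1}\|f\|_j$ for $f\in F$ and all $j$. In particular the countable set $\bigcup P_j$ is dense in $A$.

{\bf Proof of (1) and (2)}. Let $\sigma$ be the map of $B$ onto a nonzero quotient. By (iv) and \eqref{lim}, $\|\sigma(f)\|\ge\frac12\|f\|_B$ for all $f\in\bigcup P_j$, and hence on all of $B$. So $B$ is simple, and Lemma \ref{sum} gives (1) and (2).

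{\bf Proof of (3)}. For $j\ge1$ we have $\|z_{j,i}\|_A\le\|z_{j,i}\|_0\le\lambda_j^2$. So the norm of $\mathbf z_j$ in $A\widehat\otimes A$ is at most $\lambda_j^4$, which tends to $1$. By (iii), for $f\in P_j$,
\[
\|f\mathbf z_{j+1}-\mathbf z_{j+1}f\|_{A\widehat\otimes A}\le\delta_{j+1},\qquad\Bigl\|1-\frac1{N_{j+1}}\sum_iz_{j+1,i}z_{j+1,i}^*\Bigr\|_A\le\delta_{j+1}.
\]
Since $\delta_j\to0$ and $\bigcup P_j$ is dense, the sequence $(\lambda_j^{-4}\mathbf z_j)$ shows that $A$ is amenable with constant $1$.

{\bf Proof of (4)}. Let $a\ne0$. After scaling we can write $a=\sum a_l$ with $a_l\in H_l$ and $\sum\delta_l^{-1}\|a_l\|_l<1$. Put $\varepsilon=\|a\|_B/4$ and $s_j=a_0+\dots+a_j\in H_j$. Then
\[
\|s_j\|_j<1,\qquad\|a-s_j\|_B<\delta_{j+1}\qquad(j\ge0).
\]
Choose $j_0$ with $\sum_{l>j_0}\|a_l\|_l<\varepsilon/2$, and $f\in F$ with $\|s_{j_0}-f\|_{j_0}<\varepsilon/2$. Then $\|s_j-f\|_j<\varepsilon$ for all $j\ge j_0$, and $\|f\|_B>3\varepsilon$. By \eqref{lim} we can fix $j\ge j_0$ such that
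\[
f\in F_j,\qquad\|\pi_j(f)\|>3\varepsilon,\qquad\frac1{j+1}<2\varepsilon .
\]
Approximating $s_j$ in $H_j$, we find $s\in F$ with
\[
\|s\|_j<1,\qquad\|s-f\|_j<\varepsilon,\qquad\|a-s\|_B<\delta_{j+1}.
\]

For large $J$, let $g$ be the function given by Lemma \ref{desc}. By part (a) of that lemma, $\max_t\|g(\gamma_j(t))\|>2\varepsilon>\frac1{j+1}$. By (ii) there are $x\in S_j$ and $1\le k\le n_j$ with $|\tr(g(x)^k)|>c_j$. Part (b) then gives $y_J\in S_J$ with
\[
|\tr(y_J(s^k))|>c_j-6n_j\delta_{j+1}.
\]
The functionals $\tr\circ y_J$ on $F$ are unital and tracial, and $|\tr(y_J(h))|\le\|h\|_J$ for $h\in F$. As $F$ has countable dimension, we can pass to a subsequence of indices $J$ along which $k$ is constant and these functionals converge pointwise. By \eqref{lim} the limit extends to a tracial state $\tau$ of $B$. Since $a$ and $s$ are contractions in $B$, we have $\|a^k-s^k\|_B\le n_j\delta_{j+1}$. Consequently,
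\[
|\tau(a^k)|\ge c_j-7n_j\delta_{j+1}\ge c_j/8>0 .
\]

Finally, recall that $|\tau(b)|\le r(b)$ for all $b\in B$ (cf.\ \cite{MW}). Indeed, if $\rho>r(b)$, then $h=(\sum_{i\ge0}\rho^{-2i}b^{*i}b^i)^{1/2}$ is invertible and $b^*h^2b\le\rho^2h^2$, so that $|\tau(b)|=|\tau(hbh^{-1})|\le\rho$. Taking $b=a^k$ we see that $r(a)>0$.

{\bf Proof of (5)}. Suppose that $ab=0$. For every $x\in A$ we have $(bxa)^2=0$, so $bAa=\{0\}$ by (4). Since $A$ is simple and unital, $a=0$ or $b=0$.

{\bf The dimension of $A$}. By (v), each point of $S_l$ is a direct summand of the restriction to $F_l$ of a point of $S_{l+1}$. Hence $\|x(f)\|\le\|f\|_B$ for $x\in S_0$ and $f\in F_0$. The variable $z_{0,1}$ takes the values $0$ and $1$ on $S_0$, so it is not a scalar in $B$. Thus $A\ne\C1$. A finite-dimensional unital algebra without zero divisors is a division algebra and so equals $\C1$. Therefore $A$ is infinite-dimensional.
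\end{proof}

\begin{remark}
Being simple and different from $\C$, the algebra $A$ is not commutative. Its only idempotents are $0$ and $1$, so by (4) the spectrum of every nonscalar element is a connected set with more than one point. The holomorphic functional calculus shows that $B$ has no nontrivial projections either. This explains why projectionless building blocks enter the proof.
\end{remark}

The first corollary shows that the property $\beta$ in the main theorem of \cite{ABESV} cannot be replaced by any combination of the three conditions discussed in the introduction.

\begin{corollary}
There are a simple, amenable, hermitian unital Banach $*$-algebra $A$ and an inner derivation $d$ of $A$ such that $d(Q_A)\subseteq Q_A$ and $d(A)\not\subseteq\rad(A)$.
\end{corollary}

\begin{proof}
Take any nonzero inner derivation of the algebra of Theorem \ref{MT}.
\end{proof}

A Banach algebra $C$ has the property $\mathbb B$ if each continuous bilinear map $\varphi$ from $C\times C$ to a Banach space that vanishes on all pairs with product zero satisfies $\varphi(ab,c)=\varphi(a,bc)$. By \cite{ABEV}, all $C^*$-algebras and all group algebras $L^1(G)$ have this property.

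\begin{corollary}
Let $A$ be the algebra of Theorem \ref{MT}. Every continuous homomorphism $\theta$ into $A$ from a Banach algebra with the property $\mathbb B$, in particular from a $C^*$-algebra or a group algebra, has its range in $\C1$. Consequently, $A$ does not have the property $\mathbb B$, and every bounded group of invertible elements of $A$ consists of scalars.
\end{corollary}

\begin{proof}
As in \cite{ABESV}, consider $\varphi(a,b)=\theta(a)\otimes\theta(b)\in A\widehat\otimes A$. Since $A$ has no zero divisors, $\varphi$ vanishes on pairs with product zero. Hence
\[
\theta(a)\theta(b)\otimes\theta(a)=\theta(a)\otimes\theta(b)\theta(a)
\]
for all $a$ and $b$. If $\theta\ne0$, fix $a$ with $\theta(a)\ne0$. For each $b$ we get $\theta(a)\theta(b)=\mu\theta(a)$ with $\mu\in\C$, and so $\theta(b)=\mu1$. The last two assertions follow by applying this to the identity map of $A$ and to the homomorphism $\ell^1(\Gamma)\to A$ induced by a bounded group $\Gamma$.
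\end{proof}

\end{document}
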